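\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\MM{\mathcal M}
\def\v{\mathbf v}
\def\u{\mathbf u}
\def\w{\mathbf w}
\def\z{\mathbf z}

\begin{document}
\title{Slope-stable sheaves on bielliptic surfaces: a classical proof}
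\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuer's classification of the Chern characters of slope-stable sheaves on bielliptic surfaces relies on Bridgeland stability, Fourier--Mukai transforms, motivic invariants and a list of special constructions. We give a short proof that uses only slope stability and treats the seven families together. On three of the families, the original statement fails for certain vectors of discriminant zero. We determine these vectors and the correct answer for them. All remaining assertions of the theorem are proved, under weaker hypotheses on the polarization.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first question about a moduli space of stable sheaves is whether it is empty. On bielliptic surfaces, Takemoto \cite{Tak73} and Umemura \cite{Ume75} studied bundles of discriminant zero, and the general problem was taken up by Nuer \cite[Theorem 1.1]{Nue21}. His existence results have since been used to study Ulrich bundles \cite{Mas25} and the topology of the moduli spaces \cite{Pis26}.

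Nuer's proof, the only one we know of, begins with a series of inductive codimension estimates. It then constructs projective moduli spaces of Bridgeland semistable objects, and uses motivic invariants and relative Fourier--Mukai transforms to reduce existence to tables of cases, which are handled by separate constructions. The purpose of this paper is to replace all of this with three direct arguments about sheaves.

\subsection*{Summary of Results and Techniques}
Let $S=(A\times B)/G$ be a complex bielliptic surface with canonical cover $\pi\colon X\to S$. Put $m=\ord(K_S)$ and $\lambda=|G|/m$. In the standard basis $A_0,B_0$ of $\Num(S)$, recalled in Section \ref{sec:surfaces}, a Mukai vector has the form $\v=(r,aA_0+bB_0,s)$, with $\v^2=2(ab-rs)$. Let $l(\v)$ be the largest integer dividing $\pi^*\v$. We call $\v$ \emph{defective} if
\[
\v^2=0,\qquad m\mid r,\qquad m\mid a,\qquad \lambda\nmid b.
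\]
This requires $\lambda>1$, so that $S$ is of Type 2, 4 or 6. We write $\MM^{\mu s}_\omega(\v)\subset\MM^{\mu ss}_\omega(\v)$ for the stacks of $\mu_\omega$-stable and $\mu_\omega$-semistable sheaves with Mukai vector $\v$.

\begin{Thm}\label{thm:main}
Let $\v$ be a primitive Mukai vector of positive rank on a bielliptic surface $S$, let $\omega$ be a polarization, and let $n\geq1$.
\begin{enumerate}
\item Suppose that $\v^2=0$.
\begin{enumerate}
\item If $\v$ is not defective, then $\MM^{\mu ss}_\omega(n\v)$ is nonempty, and $\MM^{\mu s}_\omega(n\v)$ is nonempty exactly when $nl(\v)\mid m$.
\item If $\v$ is defective, then $l(\v)=m/\lambda$. In this case $\MM^{\mu ss}_\omega(n\v)$ is nonempty exactly when $\lambda\mid n$, and $\MM^{\mu s}_\omega(n\v)$ is nonempty exactly when $n=\lambda$.
\end{enumerate}
\item Suppose that $\v^2>0$. Then $\MM^{\mu ss}_\omega(n\v)$ is nonempty. Assume further that $n\geq2$ or that $\omega$ is generic for $\v$. Then every irreducible component contains a $\mu$-stable sheaf. If $\rk(n\v)>1$, every component contains a $\mu$-stable locally free sheaf, except possibly when $n=1$ and, for some $D\in\Num(S)$,
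\begin{equation}\label{eq:exceptions}
m=2\text{ and }\v=(2,0,-1)e^D,\quad\text{or}\quad S\text{ is of Type 1 and }\v=(2,B_0,-1)e^D.
\end{equation}
In these two cases at least one component contains such a sheaf.
\end{enumerate}
\end{Thm}

Part (1b) is a correction. In \cite[Theorem 1.1]{Nue21} the conclusion of (1a) is asserted for all primitive isotropic vectors of positive rank, and \emph{that assertion is false}. For instance, no $\mu$-semistable sheaf on a surface of Type 2 has Mukai vector $(2,B_0,0)$. Remark \ref{rem:counter} checks this example separately and locates the error. Every other assertion of Nuer's theorem is contained in Theorem \ref{thm:main}. We use no result of \cite{Nue21}, and we do not discuss its theorems on Bridgeland moduli spaces.

The first argument, in Section \ref{sec:isotropic}, treats isotropic vectors. Stable bundles on $S$ correspond to orbits of stable bundles on $X$, and we find the lengths of these orbits by counting fixed points of rotations of an elliptic curve. Descent from $X$ goes back to \cite{Tak73,Ume75} and also appears in \cite{Nue21}; see \cite{Del23} for other free quotients of abelian varieties. The bundles on $X$ are Mukai's semi-homogeneous bundles \cite{Muk78}.

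The second argument, in Section \ref{sec:positive}, proves existence when $\v^2>0$. We write $\v$ as a sum of two isotropic vectors, which gives a semistable sheaf for one polarization. Reversing extensions then gives one for every polarization. Such sums occur for abelian surfaces in \cite{YY13}, and our matrix notation is the tensor decomposition used in \cite{Toc26}. Reversing extensions at a wall is a standard device \cite{Qin93}. The principle that the polarization matters little when the canonical class is numerically trivial is due to Yoshioka \cite{Yos96,Yos01}.

The third argument, in Section \ref{sec:dimension}, is a single dimension estimate, with no induction on the Mukai vector. It bounds the strictly semistable and the non-locally free loci at once. Counting on stacks of filtrations is the method of \cite{KY08,Yos16}, followed in \cite{Nue21}. Our change is to use the socle filtration, for which the $\Ext^2$ terms are absorbed in a sum of squares. The estimate is analogous to Crawley-Boevey's bound for modules with fixed semisimplification \cite{CB03} and to the semismallness of the Gieseker--Uhlenbeck morphism \cite{Bar00}. As in \cite{Taj20}, points are counted among the stable factors.

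\subsection*{Notation}
We work over $\C$. A \emph{bundle} is a locally free sheaf, and \emph{(semi)stable} always means torsion-free and $\mu$-(semi)stable. Polarizations are integral ample classes, and a cover carries the pulled-back polarization. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

\section{Bielliptic surfaces}\label{sec:surfaces}
\subsection{The seven families}
By the Bagnera--de Franchis classification \cite[V.5]{BHPV}, we have $S=(A\times B)/G$, where $A$ and $B$ are elliptic curves and $G=\langle g\rangle\times\langle h\rangle$ acts by
\[
g(x,y)=(x+\alpha,\zeta y),\qquad h(x,y)=(x+\beta,y+\eta).
\]
Here $\zeta$ is a primitive $m$-th root of unity, $\alpha$ has order $m$, both $\beta$ and $\eta$ have order $\lambda$, $\zeta\eta=\eta$, and $\langle\alpha\rangle\cap\langle\beta\rangle=0$. The possibilities are:
\[
\begin{array}{c|ccccccc}
\text{Type}&1&2&3&4&5&6&7\\\hline
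m&2&2&4&4&3&3&6\\
\lambda&1&2&1&2&1&3&1
\end{array}
\]
Thus either $\lambda=1$, or $\lambda$ is prime and $m$ is a power of $\lambda$. The canonical cover is the abelian surface $X=(A\times B)/\langle h\rangle$. Its Galois group is $\langle g\rangle$, and $\pi_*\OO_X=\bigoplus_{i=0}^{m-1}K_S^{\otimes i}$.

Denote also by $A$ and $B$ the classes of general fibres of $S\to B/G$ and $S\to A/G$. By \cite[\S1]{Ser90}, the classes $A_0=A/m$ and $B_0=B/\lambda$ form a basis of $\Num(S)$, with $A_0^2=B_0^2=0$ and $A_0.B_0=1$. A class is ample exactly when both of its coordinates are positive. By the same reference, $H^2(S,\Z)$ has nonzero torsion when $m=2$. In that case some numerically trivial line bundle lies outside $\Pic^0(S)$.

\subsection{The algebraic Mukai lattice}
On an abelian or bielliptic surface $Y$, the Mukai vector $\v(E)=\ch(E)$ lies in the even lattice $\Z\oplus\Num(Y)\oplus\Z$ with pairing
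\[
\langle(r,c,s),(r',c',s')\rangle=c.c'-rs'-r's,
\]
and $\langle\v(E),\v(F)\rangle=-\chi(E,F)$. Put $\z=(0,0,-1)$, so that $\langle\v,\z\rangle=\rk\v$. For $r>0$ put $\delta(r,c,s)=c/r$. If $\v_1,\v_2$ have positive ranks $r_1,r_2$, then expanding both sides gives
\begin{equation}\label{eq:pairing}
2\langle\v_1,\v_2\rangle=\frac{r_2}{r_1}\v_1^2+\frac{r_1}{r_2}\v_2^2-r_1r_2\bigl(\delta(\v_1)-\delta(\v_2)\bigr)^2.
\end{equation}
An isotropic vector of positive rank is determined up to a scalar by its value of $\delta$.

\begin{Lem}\label{lem:l}
For a nonzero $\v=(r,aA_0+bB_0,s)$ we have $l(\v)=\gcd(r,a,\frac m\lambda b,ms)$. Suppose that $\v$ is primitive and isotropic, and put $e=\gcd(r,a,m)$. If $\v$ is not defective, then $l(\v)=e$. If $\v$ is defective, then $e=m$ and $l(\v)=m/\lambda$.
\end{Lem}
\begin{proof}
The curves $A\times0$ and $0\times B$ embed in $X$ as subtori, so their classes $A_X,B_X$ are primitive. We have $A_X.B_X=\lambda$, $\pi^*A_0=A_X$ and $\pi^*B_0=\frac m\lambda B_X$. If a rational combination $xA_X+yB_X$ lies in $\Num(X)$, then $\lambda x$, $\lambda y$ and half its square, $\lambda xy$, are integers. Since $\lambda$ is $1$ or prime, one of $x,y$ is an integer, and then so is the other by primitivity. This gives the formula for $l(\v)$.

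If $\v$ is primitive, it follows that $l(\v)\mid m$, so $l(\v)=\gcd(e,\frac m\lambda b)$. This equals $e$ if $\lambda\mid b$. Otherwise it equals $\gcd(e,m/\lambda)$, which differs from $e$ exactly when $e=m$.
\end{proof}

\section{Review: slope stability}
Let $Y$ be a polarized abelian or bielliptic surface. A semistable sheaf satisfies Bogomolov's inequality $\v(E)^2\geq0$ \cite[Theorem 3.4.1]{HL10}. Together with \eqref{eq:pairing} and the Hodge index theorem, this gives the following.

\begin{Lem}\label{lem:hodge}
If $\v_1,\v_2$ are the Mukai vectors of semistable sheaves of the same slope, then $\langle\v_1,\v_2\rangle\geq0$. Equality forces $\v_1$ and $\v_2$ to be isotropic and proportional.\qed
\end{Lem}

\subsection*{Constituents}
Let $E$ be semistable. The double duals of its Jordan--H\"older factors are stable bundles, determined by $E$ up to order \cite[\S1.6]{HL10}. Let $k$ be the total colength of the factors in their double duals. The \emph{constituents} $\w_1,\dots,\w_N$ of $E$ are the Mukai vectors of these bundles, listed with multiplicity, together with $k$ copies of $\z$. Then $\v(E)=\sum\w_j$, and $N=1$ exactly when $E$ is a stable bundle. Since $\langle\w,\z\rangle=\rk\w$, the conclusion of Lemma \ref{lem:hodge} holds for any two constituents. Expanding $\v(E)^2$ therefore gives:

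\begin{Cor}\label{cor:isotropic}
If $E$ is semistable and $\v(E)^2=0$, then its Jordan--H\"older factors are bundles with Mukai vectors in $\Q\,\v(E)$. If $\v(E)$ is also primitive, then $E$ is a stable bundle.\qed
\end{Cor}

We use only one property of a polarization that is generic for $\v$: every Jordan--H\"older factor of a semistable sheaf with Mukai vector $\v$ has $\delta=\delta(\v)$ \cite[Theorem 4.C.3]{HL10}.

\subsection*{Cyclic covers}
A sheaf is semistable if and only if its pull-back to a finite \'etale cover is \cite[Lemma 3.2.2]{HL10}. For stability there is the following standard statement; compare \cite{Tak73}.

\begin{Lem}\label{lem:cover}
Let $f\colon Y'\to Y$ be a cyclic \'etale cover with group $\Gamma$, and write $f_*\OO_{Y'}=\bigoplus L_i$ as the sum of its eigen-line bundles. The pull-backs of the stable bundles on $Y$ are exactly the sums $\bigoplus_{W\in\Omega}W$, where $\Omega$ is a $\Gamma$-orbit of isomorphism classes of stable bundles on $Y'$. The orbit determines the bundle on $Y$ up to tensoring by some $L_i$. If $|\Omega|=|\Gamma|$, that bundle is $f_*W$.
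\end{Lem}
\begin{proof}
Let $W\in\Omega$. Since $W$ is simple and its stabilizer is cyclic, $W$ can be linearized for its stabilizer. Inducing to $\Gamma$ shows that $\bigoplus_{W\in\Omega}W=f^*E_\Omega$ for some bundle $E_\Omega$. The saturated subsheaves of this sum of the same slope are the partial sums. No proper nonzero partial sum is invariant, so $E_\Omega$ is stable.

Conversely, let $E$ be a stable bundle on $Y$. The semistable bundle $f^*E$ contains a stable bundle $W$ of the same slope. If $\Omega$ is its orbit, then
\[
0\neq\Hom(f^*E_\Omega,f^*E)=\bigoplus\Hom(E_\Omega,E\otimes L_i),
\]
so $E\otimes L_i\cong E_\Omega$ for some $i$. Finally, if $|\Omega|=|\Gamma|$, adjunction gives a nonzero map from $E$ to the semistable bundle $f_*W$ of the same rank and slope. Such a map is an isomorphism.
\end{proof}

\part{Existence of semistable sheaves}

\section{The isotropic case}\label{sec:isotropic}
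We need two classical theorems.
\begin{itemize}
\item[(A)] On an elliptic curve there are stable bundles of every rational slope. Their rank and degree are coprime, and those of a given slope are classified by their determinants \cite{Ati57}. Hence any two of the same slope differ by a twist by $\Pic^0$, and translation by $x$ fixes a stable bundle $U$ exactly when $(\deg U)x=0$.
\item[(M)] On an abelian surface, two simple bundles with isotropic Mukai vectors and the same $\delta$ differ by a twist by $\Pic^0$. Indeed, they have $\ext^1=2$, so they are semi-homogeneous \cite[Theorem 5.8]{Muk78}, and this is Mukai's uniqueness theorem \cite[Proposition 6.17, Theorem 7.11]{Muk78}.
\end{itemize}

\begin{Lem}\label{lem:abelian}
Let $\w=(r,c,s)$ be a primitive isotropic vector on $X$ with $r>0$. There are stable bundles with Mukai vector in $\Q\w$, and all of them have Mukai vector $\w$.
\end{Lem}
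\begin{proof}
View $c$ as an alternating form on $H_1(X,\Z)$. In a suitable basis $x_1,y_1,x_2,y_2$ it is $d_1\,x_1^*\wedge y_1^*+d_2\,x_2^*\wedge y_2^*$. Since $\pm d_1d_2=c^2/2=rs$, we can write $r=r_1r_2$ with $r_i\mid d_i$. The sublattice spanned by $r_2x_1,y_1,r_1x_2,y_2$ defines an isogeny $f\colon X'\to X$ of degree $r$ such that $f^*c=r\,c_1(L)$ for a line bundle $L$. Now $f^*f_*L$ is a sum of translates of $L$. Hence $f_*L$ is semistable with Mukai vector $re^{c/r}=\w$, and it is stable by Corollary \ref{cor:isotropic}. The second claim follows from (M).
\end{proof}

\begin{Prop}\label{prop:isotropic}
Let $\v=(r,aA_0+bB_0,s)$ be primitive and isotropic with $r>0$, and put $e=\gcd(r,a,m)$. For any polarization, a stable sheaf with Mukai vector $n\v$ exists if and only if $e\mid nl(\v)$ and $nl(\v)\mid m$.
\end{Prop}
\begin{proof}
Write $\pi^*\v=l(\v)\w$, and let $\mathcal W$ be the set of isomorphism classes of stable bundles on $X$ with Mukai vector $\w$. By Corollary \ref{cor:isotropic} and Lemmas \ref{lem:cover} and \ref{lem:abelian}, this set is nonempty, and the required sheaf exists exactly when $\langle g\rangle$ has an orbit of length $nl(\v)$ in $\mathcal W$. We must show that the orbit lengths are the multiples of $e$ that divide $m$.

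Let $W\in\mathcal W$, and let $\rho\colon A\times B\to X$ be the quotient map. Then $\rho^*W$ is the sum of an $\langle h\rangle$-orbit of stable bundles with isotropic Mukai vector. Their $\delta$ is a rational combination of the two fibre classes. By (A), some exterior product of stable bundles has the same $\delta$, and such a product is simple with isotropic Mukai vector. So (M) shows that the orbit is that of $U\boxtimes U'$, for stable bundles $U$ on $A$ and $U'$ on $B$.

The slope of $U$ is $\delta(\v).A=mb/r$. Put $q=\gcd(r,a)$. Since $ab=rs$, we have $(b,s)=q'(r/q,a/q)$ for an integer $q'$, which is prime to $q$ because $\v$ is primitive. Thus $U$ has slope $mq'/q$, and as $e=\gcd(q,m)$ we get
\[
\deg U=mq'/e,\qquad \gcd(q',e)=1.
\]

Suppose that $g^d$ fixes $W$. Then $g^dh^j$ fixes $U\boxtimes U'$ for some $j$, so translation by $d\alpha+j\beta$ fixes $U$. Since $\langle\alpha\rangle\cap\langle\beta\rangle=0$, (A) gives $(\deg U)d\alpha=0$, that is, $e\mid d$. Hence all stabilizers lie in $\langle\gamma\rangle$, where $\gamma=g^e$. It remains to find $\langle\gamma\rangle$-orbits of every length $k$ dividing $m/e$.

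The elliptic curve $T=\Pic^0(B/\langle\eta\rangle)$ acts on $\mathcal W$ by pull-back to $X$ and tensor product. The stabilizers are finite, as one sees on determinants. By (A), translation by $e\alpha$ fixes $U$, and $(\zeta^e)^*U'$ is a twist of $U'$ by $\Pic^0(B)$. Since $T\to\Pic^0(B)$ is surjective,
\[
\gamma^*(U\boxtimes U')\cong(U\boxtimes U')\otimes\rho^*P\quad\text{for some }P\in T.
\]
The cover $\rho$ is a base change of $B\to B/\langle\eta\rangle$, so its eigen-line bundles also come from $T$. Lemma \ref{lem:cover} now shows that $\gamma^*W\cong W\otimes P_0$ for some $P_0\in T$. Therefore $\gamma$ acts on the genus one curve $C=T\cdot W$, by the map induced by $P\mapsto P_0\otimes\gamma^*P$. The linear part of this map has order $m/e$.

An automorphism of $C$ whose linear part $\nu$ has order $2,3,4,6$ has $|1-\nu|^2=4,3,2,1$ fixed points, respectively. So a general point of $C$ gives $k=m/e$, and a fixed point of $\gamma$ gives $k=1$. In the remaining cases $(m/e,k)=(4,2),(6,2),(6,3)$, the number $k$ is prime and $\gamma^k$ has more fixed points than $\gamma$. This gives an orbit of length $k$.
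\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The claims about $l(\v)$ and about stable sheaves follow from Lemma \ref{lem:l} and Proposition \ref{prop:isotropic}. By Corollary \ref{cor:isotropic}, and by taking direct sums, $n\v$ is represented by a semistable sheaf exactly when $n=\sum n_i$ with each $n_i\v$ represented by a stable sheaf. This gives the other claims.
\end{proof}

If $\v$ is defective and $n\v$ is not, then $\lambda\mid n$. So we also have:

\begin{Cor}\label{cor:blocks}
For any polarization, every non-defective isotropic vector of positive rank, primitive or not, is the Mukai vector of a semistable bundle.\qed
\end{Cor}

\begin{Rem}\label{rem:counter}
Here is a direct check of the simplest defective case. Let $S$ be of Type 2, and suppose that $E$ is semistable with $\v(E)=(2,B_0,0)$. The vector $(2,B_X,0)$ is primitive and isotropic, so $\pi^*E$ is a stable bundle. By (M), it is a twist by $\Pic^0(X)$ of the pull-back of a stable bundle of rank two and degree one on $A/\langle\beta\rangle$. Its restriction to each fibre $B$ is thus $L\oplus L$, for one fixed $L\in\Pic^0(B)$. Invariance under $g$ gives $L\cong L^{-1}$. Hence $\det E$ is trivial on every fibre of the smooth fibration $S\to A/G$, and so is pulled back from the base. This gives $B_0=c_1(E)\in\Z B=2\Z B_0$, a contradiction.

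The construction of such a sheaf in \cite[Lemma 10.7]{Nue21} uses a nonzero section of $\pi^*\OO(B_0)$. However, $\pi^*B_0$ is only numerically equivalent to $B_X$. When $\lambda>1$ no effective divisor has class $B_0$, since it would be a sum of fibres of $S\to A/G$.
\end{Rem}

\section{The case of positive square}\label{sec:positive}

\begin{Prop}\label{prop:change}
Let $H$ and $\omega$ be polarizations on $S$. Given a $\mu_H$-semistable sheaf, there is a $\mu_\omega$-semistable sheaf with the same Mukai vector and the same determinant.
\end{Prop}
\begin{proof}
Let $\v=(r,c,s)$ be the Mukai vector. For $t\in[0,1]\cap\Q$, put $H_t=(1-t)H+t\omega$, and let $\mathcal S_t$ be the set of $\mu_{H_t}$-semistable sheaves with the given invariants. Suppose that $\mathcal S_1=\varnothing$. For any sheaf $F$ put $\xi(F)=r\,c_1(F)-\rk(F)\,c$. Call a saturated subsheaf $F$ of some $E\in\mathcal S_t$ \emph{critical at $t$} if
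\[
\xi(F).H_t=0<\xi(F).\omega .
\]
In that case $F$ and $Q=E/F$ are $\mu_{H_t}$-semistable of the same slope. By \eqref{eq:pairing}, Bogomolov's inequality and the Hodge index theorem,
\begin{equation}\label{eq:critical}
\v^2-\v(F)^2-\v(Q)^2=2\langle\v(F),\v(Q)\rangle\geq\frac{-\xi(F)^2}{\rk F\cdot\rk Q}>0.
\end{equation}
Thus $\v(F)^2$ and $\xi(F)^2\neq0$ are bounded. Since $(xA_0+yB_0)^2=2xy$, only finitely many $\xi(F)$ occur, and hence only finitely many pairs $(\v(F),t)$.

Every $E\in\mathcal S_{t_0}$ has a subsheaf that is critical at some $t\geq t_0$. To see this, consider the saturated $F\subset E$ with $\xi(F).\omega>0$, which exist because $E\notin\mathcal S_1$. The integers $\xi(F).\omega$ are bounded above, and the numbers $\xi(F).H_{t_0}$ lie in a discrete subset of $(-\infty,0]$. So among the zeros of the functions $t\mapsto\xi(F).H_t$ there is a smallest one. At that value $E$ is still semistable, and the corresponding $F$ is critical.

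Now fix the largest $t$ at which a critical subsheaf occurs. Then $\mathcal S_t\neq\varnothing$, and \emph{every} $E\in\mathcal S_t$ has a subsheaf that is critical at $t$. Order the vectors
\[
\theta(F)=\bigl(\xi(F).H_t,\ \xi(F).\omega,\ \rk F,\ \chi(F)\bigr)
\]
lexicographically. The function $\theta$ is additive, is positive on nonzero torsion sheaves, and vanishes only on the zero sheaf. On the subsheaves of $E\in\mathcal S_t$ it therefore has a maximum $\theta_{\max}(E)$, attained at a critical subsheaf. Only finitely many such maxima occur. Choose $E\in\mathcal S_t$ with $\theta_{\max}(E)$ least, let $F\subset E$ attain it, and put $Q=E/F$. By maximality, $\theta(Q')<0$ for every nonzero $Q'\subset Q$, and $\theta(F')<\theta(F)$ for every $F'\subsetneq F$.

By \eqref{eq:critical} we have $\chi(F,Q)<0$, so there is a non-split extension
\[
0\to Q\to E'\to F\to0,
\]
and $E'\in\mathcal S_t$. If $R\subset E'$ has image $F'$ in $F$, then $\theta(R)=\theta(R\cap Q)+\theta(F')\leq\theta(F)$. Equality would mean that $R$ splits the extension. Hence $\theta_{\max}(E')<\theta_{\max}(E)$, a contradiction.
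\end{proof}

\begin{Prop}\label{prop:existence}
If $\rk\v>0$ and $\v^2>0$, then $\MM^{\mu ss}_\omega(\v)\neq\varnothing$ for every polarization $\omega$.
\end{Prop}
\begin{proof}
Identify $\v=(r,aA_0+bB_0,s)$ with the matrix $\left(\begin{smallmatrix}r&a\\b&s\end{smallmatrix}\right)$, so that isotropic vectors correspond to singular matrices. We write $\v=\u_1+\u_2$ with both $\u_i$ isotropic, in such a way that the summands of positive rank are not defective.

Suppose first that $\lambda\nmid r$. Write the first row as $d(p,p')$, with $d>0$ and $\gcd(p,p')=1$.
\begin{itemize}
\item If $p=1$, let $\u_1$ be obtained from $\v$ by replacing $s$ with the integer $ab/r$. Then $\u_2=k\z$ with $k=\v^2/2r>0$.
\item If $p>1$, choose $y_1=(p_1,p_1')$ with $p_1p'-p_1'p=1$ and $0<p_1<p$, and put $y_2=(p,p')-y_1$. Then $y_1,y_2$ is a basis of $\Z^2$ whose first entries are positive and prime to $p$. Write the second row of $\v$ as $n_1y_1+n_2y_2$, and let $\u_i$ have rows $dy_i$ and $n_iy_i$.
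\end{itemize}
In a summand of positive rank, the first row has greatest common divisor $d$. This is not divisible by $\lambda$, hence not by $m$, so the summand is not defective.

If $\lambda\mid r$, apply the same construction to the columns, starting from $(r,b)=d(p,p')$. If $\lambda\mid d$, then $\lambda$ divides the lower left entry of each summand. Otherwise $\lambda$ is a prime dividing $p$, and it divides the rank of neither summand. Again no summand is defective.

Now apply Corollary \ref{cor:blocks}. If $\u_2=k\z$, take a subsheaf of colength $k$ in a $\mu_\omega$-semistable bundle with Mukai vector $\u_1$. Otherwise, $2\langle\u_1,\u_2\rangle=\v^2>0$ and \eqref{eq:pairing} show that $\delta(\u_1)-\delta(\u_2)$ has negative square. Its coordinates have opposite signs, so it is orthogonal to some polarization $H$. The direct sum of $\mu_H$-semistable bundles with Mukai vectors $\u_1$ and $\u_2$ is then $\mu_H$-semistable, and Proposition \ref{prop:change} applies.
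\end{proof}

\part{Stable bundles in each component}

\section{Dimension estimates for substacks of socle filtrations}\label{sec:dimension}
Fix any polarization $\omega$. The stack $\MM^{\mu ss}_\omega(\v)$ is the quotient of an open subscheme of a Quot scheme by a general linear group. Dimensions are those of stacks, so automorphisms count negatively. We use three standard facts.
\begin{itemize}
\item[(D1)] Every irreducible component of $\MM^{\mu ss}_\omega(\v)$ has dimension at least $-\chi(E,E)=\v^2$. This is the deformation bound for the Quot scheme \cite[Proposition 2.2.8]{HL10}.
\item[(D2)] The scheme of length $k$ quotients of a bundle of rank $r$ on a smooth surface has dimension $(r+1)k$ \cite[Theorem 6.A.1]{HL10}.
\item[(D3)] For fixed $F$ and $Q$, the extensions $0\to F\to E\to Q\to0$ form the stack $[\Ext^1(Q,F)/\Hom(Q,F)]$. By Serre duality its dimension is $\langle\v(F),\v(Q)\rangle+\hom(F,Q\otimes K_S)$.
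\end{itemize}

Call a Mukai vector $\w$ \emph{special} if $\w^2=0$ and $m\mid\pi^*\w$. Put $\epsilon(\w)=1$ if $\w$ is special and $\epsilon(\w)=0$ otherwise. The vector $\z$ is special. Since $\pi^*$ multiplies the pairing by $m$,
\begin{equation}\label{eq:special}
m\mid\langle\w,\w'\rangle\quad\text{whenever $\w$ and $\w'$ are special.}
\end{equation}

\begin{Lem}\label{lem:moduli}
The coarse moduli space of stable bundles with Mukai vector $\w$ has dimension at most $\w^2+1+\epsilon(\w)$.
\end{Lem}
\begin{proof}
At a bundle $V\not\cong V\otimes K_S$, the tangent space $\Ext^1(V,V)$ has dimension $\w^2+1$. If $V\cong V\otimes K_S$, then $\hom(\pi^*V,\pi^*V)=m$. By Lemma \ref{lem:cover}, $V=\pi_*W$ for a stable bundle $W$ on $X$. For each value of $\w'=\v(W)$, these bundles depend on at most $\ext^1(W,W)=\w'^2+2$ parameters. By adjunction,
\[
\w^2=\langle\pi^*\w,\w'\rangle=\w'^2+\sum_{i=1}^{m-1}\langle(g^i)^*\w',\w'\rangle .
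\]
Lemma \ref{lem:hodge} gives $\w'^2\leq\w^2$. Equality forces $\w'$ to be isotropic and $g$-invariant, and then $\w$ is special.
\end{proof}

\begin{Prop}\label{prop:estimate}
The locus in $\MM^{\mu ss}_\omega(\v)$ of sheaves with constituents $\w_1,\dots,\w_N$ has dimension at most
\[
\v^2-\sum_{i<j}\langle\w_i,\w_j\rangle+\sum_j\epsilon(\w_j).
\]
\end{Prop}
\begin{proof}
Put $\Pi=\sum_{i<j}\langle\w_i,\w_j\rangle$, so that $\v^2=\sum\w_j^2+2\Pi$.

Define the \emph{socle} of a semistable sheaf $E$ to be the saturation of the sum of its stable subsheaves of the same slope. It contains a direct sum of such subsheaves with finite colength, so its double dual is polystable. Let $F$ be a torsion-free sheaf of the same slope with $F^{\vee\vee}$ polystable. Then every map $F\to E$ lands in the socle. Indeed, $F$ also contains a direct sum of stable sheaves of that slope with finite colength, and each summand maps to $E$ injectively or by zero.

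For $E$ in our locus, define $0=E_0\subset\dots\subset E_p=E$ by letting $F_i=E_i/E_{i-1}$ be the socle of $E/E_{i-1}$. Let $U_i=F_i^{\vee\vee}$ have rank $r_i$, let $k_i$ be the length of $U_i/F_i$, and put $k=\sum k_i$ and $U_0=U_{p+1}=0$. The previous paragraph gives
\begin{equation}\label{eq:socle}
\hom\bigl(F_i,(E/E_i)\otimes K_S\bigr)\leq\hom(U_i,U_{i+1}\otimes K_S).
\end{equation}
Among the stable summands of $\bigoplus U_i$, choose representatives $V_1,\dots,V_t$ of the classes modulo tensoring by powers of $K_S$.

We first hold $V_1,\dots,V_t$ fixed. There are then finitely many choices for the $U_i$ and $k_i$. By (D2), the choice of $F_i\subset U_i$ modulo $\Aut(U_i)$ contributes $(r_i+1)k_i-\hom(U_i,U_i)$ dimensions. We recover $E$ through the extensions $0\to F_i\to E/E_{i-1}\to E/E_i\to0$. Forgetting the filtration is representable, so it does not increase dimension. By (D3) and \eqref{eq:socle}, the resulting sheaves form a locus of dimension at most $k+\Sigma_1-\Sigma_2$, where
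\[
\Sigma_1=\sum_ir_ik_i+\sum_{i<j}\langle\v(F_i),\v(F_j)\rangle,\qquad
\Sigma_2=\sum_i\bigl(\hom(U_i,U_i)-\hom(U_i,U_{i+1}\otimes K_S)\bigr).
\]
Since $\v(F_i)^2=\v(U_i)^2+2r_ik_i$, Lemma \ref{lem:hodge} gives
\[
\Sigma_1=\tfrac12\Bigl(\v^2-\sum\v(U_i)^2\Bigr)\leq\tfrac12\Bigl(\v^2-\sum\w_j^2\Bigr)=\Pi .
\]
For a stable bundle $V$, let $n_i(V)$ be its multiplicity in $U_i\otimes K_S^{\otimes i}$. By Schur's lemma,
\[
\Sigma_2=\sum_V\sum_{i=1}^p\bigl(n_i(V)^2-n_i(V)n_{i+1}(V)\bigr)=\sum_V\frac12\sum_{i=0}^p\bigl(n_i(V)-n_{i+1}(V)\bigr)^2 .
\]
Each sequence $n_0(V),\dots,n_{p+1}(V)$ begins and ends with $0$, so each $V$ that occurs contributes at least $1$. At least $t$ different bundles occur, and thus $\Sigma_2\geq t$. For fixed $V_1,\dots,V_t$ the dimension is therefore at most $k+\Pi-t$.

Now let $V_1,\dots,V_t$ vary in their coarse moduli spaces. By Lemma \ref{lem:moduli}, the whole locus has dimension at most the maximum, over the finitely many discrete choices, of
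\[
\Pi+k+\sum_{i=1}^t\bigl(\v(V_i)^2+\epsilon(\v(V_i))\bigr).
\]
The vectors $\v(V_i)$ and $k$ copies of the special vector $\z$ form part of the list of constituents. So this number is at most $\Pi+\sum_j(\w_j^2+\epsilon(\w_j))=\v^2-\Pi+\sum_j\epsilon(\w_j)$.
\end{proof}

\section{Proof of the main theorem}
Part (1) of Theorem \ref{thm:main} was proved in Section \ref{sec:isotropic}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $\u=n\v$ and $r=\rk\u$. Non-emptiness is Proposition \ref{prop:existence}. For the rest, our hypothesis says that $\omega$ is generic for $\u$ if $\u$ is primitive. Torsion-free sheaves of rank one are stable, so we assume that $r>1$.

Let $\mathcal Z$ be an irreducible component of $\MM^{\mu ss}_\omega(\u)$. By (D1) it is not covered by countably many loci of dimension less than $\u^2$. So by Proposition \ref{prop:estimate} it contains a sheaf $E$ whose constituents satisfy
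\begin{equation}\label{eq:key}
\sum_{j=1}^Nd_j\leq2\sum_{j=1}^N\epsilon(\w_j),\qquad\text{where }d_j=\sum_{i\neq j}\langle\w_i,\w_j\rangle .
\end{equation}
If $N=1$, then $E$ is a stable bundle. Suppose that $N\geq2$. Every $d_j$ is positive, since otherwise all constituents would be isotropic and proportional, and $\u^2$ would vanish.

We claim that $d_j\geq2$ when $\w_j$ is special. Otherwise $\langle\u,\w_j\rangle=d_j=1$. Then $\u$ is primitive, and $\w_j\neq\z$ because $r>1$. Genericity gives $\delta(\w_j)=\delta(\u)$, so \eqref{eq:pairing} reads $r=\frac{\u^2}2\rk\w_j$. The integral vector $\u-\frac{\u^2}2\w_j$ thus has rank zero and $c_1=0$, so it equals $k\z$ for some $k\in\Z$. Pairing with $\w_j$ gives $1=k\langle\z,\w_j\rangle$, contrary to \eqref{eq:special}.

It now follows from \eqref{eq:key} that all constituents are special and that all $d_j$ equal $2$. By \eqref{eq:special}, $m=2$ and each constituent pairs nontrivially with exactly one other. Say $\langle\w_1,\w_2\rangle=2$. A third constituent would be orthogonal to both $\w_1$ and $\w_2$, hence proportional to both, which is impossible. So $N=2$ and $\u^2=4$. In particular $\u$ is primitive, $n=1$, and $\omega$ is generic. The isotropic vectors $\w_1,\w_2$ are not proportional, so by genericity they cannot both have positive rank. We may thus assume that $\w_2=\z$, and then $r=\langle\u,\z\rangle=2$.

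Hence $E$ has a single Jordan--H\"older factor, so it is stable. Moreover $\v(E^{\vee\vee})=\w_1=(2,aA_0+bB_0,ab/2)$ is special. By Lemma \ref{lem:l}, $a$ is even, and $b$ is even if $\lambda=2$. So $\v=\w_1+\z$ is one of the vectors \eqref{eq:exceptions}. This proves every assertion but the last.

Finally, let $\v$ be as in \eqref{eq:exceptions}. After twisting we may take $D=0$. Suppose that $\mathcal Z$ contains no stable bundle, so that it contains a sheaf $E$ as in the previous paragraph. By Lemmas \ref{lem:cover} and \ref{lem:abelian}, $E^{\vee\vee}=\pi_*L$ for a line bundle $L$ with $c_1(L)=\frac12\pi^*c_1(\v)$. These line bundles form a single coset of $\Pic^0(X)$. Hence the determinants $\det\pi_*L$ lie in one connected component $\mathcal P$ of $\Pic(S)$, which depends only on $\v$. As $\mathcal Z$ is connected, all of its members have determinant in $\mathcal P$.

It therefore suffices to find a $\mu_\omega$-semistable sheaf with Mukai vector $\v$ and determinant outside $\mathcal P$. Let $I_x$ be the ideal sheaf of a point. The sheaves
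\[
\OO_S\oplus I_x\qquad\text{and}\qquad\OO_S(A_0)\oplus\OO_S(B_0-A_0)
\]
have Mukai vectors $(2,0,-1)$ and $(2,B_0,-1)$, and both are semistable for $H=2A_0+B_0$. Since $m=2$, there is a numerically trivial line bundle outside $\Pic^0(S)$. Tensoring one summand by it if necessary, we obtain a determinant outside $\mathcal P$. Proposition \ref{prop:change} now provides the required sheaf.
\end{proof}

\end{document}
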